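\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\var}{Var}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coroll}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem*{ex}{Example}
\newtheorem*{exc}{Example (contd.)}

\begin{document}

\title[Polynomial bounds for the Wang--Landau algorithm]{Polynomial bounds for the Wang--Landau algorithm from a single Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
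We prove non-asymptotic error bounds for the Wang--Landau algorithm, a Monte Carlo method that changes its reference measure at every step in order to learn unknown normalizing constants. The state space is finite, and the only mixing assumption is a Poincar\'e inequality for the ideal chain that one would run if these constants were known. The running time is linear in the relaxation time of that chain, although the chains that are actually run may mix exponentially slowly. For simulated tempering we show that the assumption follows from $L^2$ bounds for Feynman--Kac propagators. Hence the algorithm is polynomial whenever sequential MCMC has polynomial worst-case variance; the converse is false. As a further application, the algorithm approximates the permanent of a $0$--$1$ matrix in polynomial time, without any annealing.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about computing the normalizing constants and the expectation values of a family of multimodal measures, with error bounds of polynomial size. Eberle and Marinelli \cite{EM10,EM13} approached this problem through sequential Markov Chain Monte Carlo (MCMC) methods, whose error they reduced to $L^p$ bounds for Feynman--Kac propagators with time-dependent reference measures. We solve it under a weaker hypothesis, by analyzing the Wang--Landau algorithm \cite{WL}. In this widely used method the time dependence of the reference measure is generated by the chain itself.

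Let $S$ be a finite set, partitioned into $d\geq2$ nonempty strata $S_1,\ldots,S_d$, and let $\xi(x)$ be the index of the stratum containing $x$. The strata may be energy levels, values of a reaction coordinate, or the temperatures of a tempering scheme. We are given a weight $\gamma:S\to(0,\infty)$, and the masses $Z_k=\sum_{x\in S_k}\gamma(x)$ are unknown. For $\theta\in\R^d$, consider the probability measure
\[
\mu_\theta(x)\ \propto\ \gamma(x)\,e^{-\theta(\xi(x))}
\]
and its Metropolis kernel for a fixed proposal kernel $Q$,
\[
P_\theta(x,y)=\min\Big(Q(x,y),\,\frac{\mu_\theta(y)}{\mu_\theta(x)}\,Q(y,x)\Big),\qquad y\neq x.
\]
For $\theta^*(k)=\log Z_k$, the measure $\mu_*:=\mu_{\theta^*}$ gives mass $1/d$ to each stratum. We call $P_*:=P_{\theta^*}$ the \emph{ideal chain}. It often mixes rapidly when the Metropolis chain for $\gamma$ does not, but it cannot be run without knowing the $Z_k$.

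The Wang--Landau algorithm learns these numbers by penalizing the stratum it is visiting. Given $X_0\in S$, $\theta_0\in\R^d$, and a deterministic nonincreasing sequence of step sizes $\eta_n>0$, it is defined by
\begin{equation}\label{eq:WL}
\theta_{n+1}(k)=\theta_n(k)+\eta_n\,1_{\{\xi(X_n)=k\}},\qquad X_{n+1}\sim P_{\theta_{n+1}}(X_n,\cdot).
\end{equation}
The natural question is whether (\ref{eq:WL}) is efficient as soon as the ideal chain is. We shall see that it is. Our only assumption is the Poincar\'e inequality
\begin{equation}\label{eq:P}
\var_{\mu_*}(f)\ \leq\ \tau\,\EE_*(f)\qquad\forall f:S\to\R,
\end{equation}
where $\EE_*(f)=\int f\,(I-P_*)f\,d\mu_*$ and $\tau<\infty$. Fix numbers
\[
\ell\ \geq\ 1+\log\frac1{\min_x\mu_*(x)},\qquad \Lambda\ \geq\ \osc(\theta_0-\theta^*),
\]
where $\osc=\max-\min$. For a spin system with bounded interactions, $\ell$ and $\Lambda$ are at most of the order of the volume. Theorem \ref{thm:main} shows that, for suitable step sizes and any starting point,
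\begin{equation}\label{eq:time}
O\big(\tau\,d^3\,\ell^{3/2}\,(\Lambda+d\,\varepsilon^{-2})\big)
\end{equation}
steps suffice to determine all ratios $Z_j/Z_k$ up to a factor $e^{\pm\varepsilon}$ with probability $3/4$. The implied constant is universal. The step sizes $\eta_n=(n+1)^{-\alpha}$, $0<\alpha<1$, which require no knowledge of the problem, also give a polynomial bound. Theorem \ref{thm:erg} is the corresponding result for expectation values.

The difficulty is that (\ref{eq:P}) says very little about the kernels that the algorithm uses: the relaxation time of $P_{\theta_0}$ can be of order $\tau e^\Lambda$. Our starting point is the observation in \cite{EM10} that a changing reference measure can be controlled by Poincar\'e inequalities adapted to one particular function, with constants that may be much smaller than the inverse spectral gap. Here the right function is $e^{\theta-\theta^*}$. Its Poisson equation for $P_\theta$ is an electrical problem whose source is dominated by $d\mu_*$, and it can be estimated by comparison with the ideal chain, however slowly $P_\theta$ mixes.

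\begin{rmk}
(i) Convergence of (\ref{eq:WL}) and its variants as $n\to\infty$ was proved in \cite{LLC,AL,FJKLS}, and Jacob and Ryder \cite{JR} showed that a flat histogram is reached in finite time. The convergence proofs use drift or minorization conditions for the whole family $(P_\theta)$, and they do not give polynomial bounds in metastable situations. A gain in efficiency was established for a three-state model in \cite{FJKLS2}. Among related methods, the mean-field limit of the adaptive biasing force method converges exponentially under logarithmic Sobolev inequalities on the level sets of the reaction coordinate \cite{LRS}, and \cite{LSW} is a recent error analysis of umbrella sampling. We assume no mixing inside the strata, which may be disconnected. We are not aware of an earlier polynomial bound for (\ref{eq:WL}) in terms of the ideal chain alone.

(ii) Bounds for the ideal chain are the usual outcome of an analysis of simulated tempering, see e.g. \cite{MZ,WSH}. The standard rigorous way to find the weights is to learn them successively along an annealing path, as in \cite{JSV,GLR}. This requires a rapidly mixing chain at every point of the path. Our result needs no path.

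(iii) Following \cite{EM10,EM13}, polynomial bounds for sequential MCMC on multimodal targets were obtained under various structural assumptions, see e.g. \cite{Schw,MS,LS,HIS}. Mathews and Schmidler \cite{MS} ask whether sequential methods can be efficient only when tempering is. Theorem \ref{thm:smc} shows that this is so if efficiency is measured by the worst-case asymptotic variance.

(iv) We do not treat infinite state spaces, nor the original rule of \cite{WL} that reduces the step size at random times. The powers of $d$ and $\ell$ in (\ref{eq:time}) are not claimed to be optimal.
\end{rmk}

\begin{ex}
Let $\mathcal G$ be a bipartite graph with $r$ vertices on each side that has a perfect matching. Let $S$ be the set of matchings of $\mathcal G$ with $r$ or $r-1$ edges, and let $\gamma\equiv1$. Unmatched vertices are called holes, and two matchings belong to the same stratum if they have the same holes. Thus $d\leq r^2+1$. The proposal $Q$ picks an edge $e$ uniformly. It deletes $e$ if the matching is perfect and contains $e$, and it adds $e$ if both ends of $e$ are holes. If exactly one end is a hole, it adds $e$ and deletes the edge covering the other end. Otherwise it does nothing.

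The ideal chain is then a version of the chain of Jerrum, Sinclair and Vigoda \cite{JSV}, who find its weights by annealing from the complete bipartite graph to $\mathcal G$. Our results show that it is enough to run (\ref{eq:WL}) on $\mathcal G$ itself, starting from $\theta_0=0$.
\end{ex}

Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:poisson} we estimate solutions of Poisson equations and their dependence on the conductances. Sections \ref{sec:weights} and \ref{sec:erg} contain the bounds for normalizing constants and for expectation values. The comparison with sequential MCMC is made in Section \ref{sec:smc}, and the constant $\tau$ of the example is bounded in the Appendix.

\section{Preliminaries and notation}\label{sec:prelim}
We write $\ip f\sigma=\sum_xf(x)\sigma(x)$ for a function $f$ and a signed measure $\sigma$ on $S$, and $\mu_{\min}=\min_x\mu_*(x)$. Inequalities between measures are meant pointwise. A vector $v\in\R^d$ is identified with the function $v\circ\xi$ on $S$.

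Given conductances, i.e. a symmetric function $c\geq0$ on pairs of distinct points, set
\[
\Delta_cf(z)=\sum_{z'\neq z}c(z,z')\big(f(z)-f(z')\big),\qquad
\EE_c(f,g)=\ip f{\Delta_cg}=\sum_ec(e)\,\nabla f(e)\,\nabla g(e).
\]
The last sum runs over unordered pairs $e=\{z,z'\}$, each oriented arbitrarily, and $\nabla f(e)=f(z)-f(z')$. We abbreviate $\EE_c(f)=\EE_c(f,f)$.

Adding a constant to $\theta$ changes neither $\mu_\theta$ nor $P_\theta$. We therefore work with the centered error
\[
v_n=\theta_n-\theta^*-\frac1d\sum_{k=1}^d\big(\theta_n(k)-\theta^*(k)\big).
\]
By (\ref{eq:WL}), $v_{n+1}(k)-v_n(k)=\eta_n(1_{\{\xi(X_n)=k\}}-1/d)$, so that
\begin{equation}\label{eq:step}
\|v_{n+1}-v_n\|_\infty\ \leq\ \osc(v_{n+1}-v_n)\ =\ \eta_n.
\end{equation}
For $v\in\R^d$ with $\sum_kv(k)=0$ we put $P^v=P_{\theta^*+v}$, $\mu^v=\mu_{\theta^*+v}$, and
\[
V(v)=\frac1d\sum_{k=1}^de^{v(k)},\qquad \nu_v=e^{-v}\mu_*,\qquad c_v(x,y)=\nu_v(x)P^v(x,y).
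\]
Then $\mu^v=\nu_v/V(-v)$, the function $c_v$ is symmetric, $\EE_{c_0}=\EE_*$, and
\begin{equation}\label{eq:lap}
\Delta_{c_v}f=\nu_v\cdot(I-P^v)f.
\end{equation}
The error of the algorithm will be measured by $V(v_n)-1$. Our bounds involve the constant
\[
D:=25\,\tau\,d^2\,\ell^{3/2}.
\]
Since $\EE_*(f)\leq2\var_{\mu_*}(f)$, we have $\tau\geq1/2$, hence $d\tau\geq1$ and $D\geq50$.

\begin{prop}\label{prop:prelim}
For all centered $v,v'\in\R^d$,
\begin{itemize}
\item[(i)] $c_v\leq e^{\max(v'-v)}c_{v'}$. In particular, $\EE_*(f)\leq e^{\max v}\,\EE_{c_v}(f)$ for all $f$.
\item[(ii)] $\mu^v\leq d\,\mu_*$ and $\mu^v\leq e^{\osc(v'-v)}\mu^{v'}$.
\item[(iii)] $e^{\max v}\leq d\,V(v)$ and $\min(1,\|v\|_\infty^2)\leq3d\,(V(v)-1)$.
\item[(iv)] $\ip{e^v}{\mu^v}\leq1$ and $\big(e^v-\ip{e^v}{\mu^v}\big)\,\nu_v=\mu_*-\mu^v$.
\end{itemize}
\end{prop}
\begin{proof}
(i) follows from $c_v(x,y)=\min\big(\nu_v(x)Q(x,y),\nu_v(y)Q(y,x)\big)$, and (ii) from $\mu^v/\mu_*=d\,e^{-v}/\sum_ke^{-v(k)}$. The first part of (iii) is clear. For the second, note that $d(V(v)-1)=\sum_k(e^{v(k)}-1-v(k))$ and that $e^t-1-t\geq\min(1,t^2)/3$ for all $t\in\R$. In particular $V\geq1$, so (iv) follows from $\ip{e^v}{\mu^v}=1/V(-v)$.
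\end{proof}

\section{Uniform estimates for Poisson equations}\label{sec:poisson}
Let $M>0$. We call conductances $c$ \emph{$M$-admissible} if $\EE_*(f)\leq M\EE_c(f)$ for all $f$. By (\ref{eq:P}) the corresponding network is connected. Hence for every signed measure $\sigma$ with $\sigma(S)=0$ there is a unique function $\varphi=\varphi[c,\sigma]$ such that
\[
\Delta_c\varphi=\sigma,\qquad\min\varphi=0.
\]
It is essential that no upper bound on $c$ is assumed in this section.

The first estimate is proved by the truncation method of Stampacchia \cite{Sta}.

\begin{lemma}\label{lem:sup}
If $c$ is $M$-admissible, $\sigma(S)=0$ and $|\sigma|\leq b\,\mu_*$, then $\varphi[c,\sigma]\leq4Mb\,\tau\ell$.
\end{lemma}
\begin{proof}
We may take $b=1$. Let $u$ be $\varphi[c,\sigma]$ minus a median of this function under $\mu_*$, and set $A=2M\tau$. For $a\geq0$ let
\[
f=(u-a)^+,\qquad h(a)=\ip f{\mu_*},\qquad p(a)=\mu_*(u>a)\leq1/2.
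\]
By the Cauchy--Schwarz inequality, $h(a)^2\leq p(a)\ip{f^2}{\mu_*}$, so $\ip{f^2}{\mu_*}\leq2\var_{\mu_*}(f)$. Since $(\nabla f)^2\leq\nabla f\,\nabla u$, inequality (\ref{eq:P}) gives
\[
\ip{f^2}{\mu_*}\ \leq\ A\,\EE_c(f)\ \leq\ A\,\EE_c(f,u)\ =\ A\ip f\sigma\ \leq\ A\,h(a).
\]
It follows that $h(a)\leq A\,p(a)$. As $h'=-p$ almost everywhere, we get $h(a)\leq Ae^{-a/A}$ for all $a\geq0$. If $\max u\geq A$, we choose $a=\max u-A$, for which $h(a)\geq A\mu_{\min}$, and find $a\leq A\log(1/\mu_{\min})$. Thus $\max u\leq A\ell$ in any case. The same argument applies to $-u$, so $\osc u\leq2A\ell$.
\end{proof}

We also need to know how $\varphi[c,\sigma]$ reacts to a small relative change of $c$. Treating this change as a new source in Lemma \ref{lem:sup} would require an upper bound on $c$, and would cost a second factor $\tau$. The next lemma avoids both losses. Logarithmic bounds for absolute sums of this kind appear, in a different context, in \cite{SRS}.

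\begin{lemma}\label{lem:grad}
Let $c$ be $M$-admissible, $\sigma(S)=0$, $|\sigma|\leq\mu_*$, and set $\varphi=\varphi[c,\sigma]$, $B=4M\tau\ell$. For $x\neq y$, let $G$ be a solution of $\Delta_cG=\delta_x-\delta_y$ having $0$ as a median under $\mu_*$. Then
\[
\ip{|G|}{\mu_*}\leq B\qquad\text{and}\qquad\sum_ec\,|\nabla G|\,|\nabla\varphi|\ \leq\ \sqrt{10\ell}\,B.
\]
\end{lemma}
\begin{proof}
Since $0$ is a median, there is $\zeta:S\to[-1,1]$ with $\zeta G=|G|$ and $\ip\zeta{\mu_*}=0$. With $\psi=\varphi[c,\zeta\mu_*]$, Lemma \ref{lem:sup} yields
\[
\ip{|G|}{\mu_*}=\EE_c(G,\psi)=\psi(x)-\psi(y)\leq B.
\]
For $e=\{z,z'\}$ put $w(e)=B+|G(z)|+|G(z')|$. By the Cauchy--Schwarz inequality, the second claim follows from
\begin{equation}\label{eq:two}
\sum_e\frac{c\,(\nabla G)^2}{w}\leq2\ell,\qquad\sum_ec\,w\,(\nabla\varphi)^2\leq5B^2.
\end{equation}

By the maximum principle, $G$ is largest at $x$ and smallest at $y$, so $G(y)\leq0\leq G(x)$. The number $R=G(x)-G(y)=\EE_c(G)$ satisfies
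\[
R^2\ \leq\ \frac2{\mu_{\min}}\var_{\mu_*}(G)\ \leq\ \frac{2M\tau}{\mu_{\min}}\,R,
\]
hence $R\leq B/\mu_{\min}$. Let $\Phi(t)=\sgn(t)\log(1+|t|/B)$. We have $\Phi'(t)=1/(B+|t|)\geq1/w(e)$ for $t$ between $G(z)$ and $G(z')$. Therefore
\[
\sum_e\frac{c\,(\nabla G)^2}{w}\ \leq\ \EE_c(\Phi(G),G)=\Phi(G(x))-\Phi(G(y))\ \leq\ 2\log\Big(1+\frac1{\mu_{\min}}\Big)\ \leq\ 2\ell.
\]

For the other bound in (\ref{eq:two}), recall that $0\leq\varphi\leq B$, so that $\EE_c(\varphi)=\ip\varphi\sigma\leq B$. We use the pointwise relations
\[
\sum_{z'\neq z}c(z,z')\big(\varphi(z)-\varphi(z')\big)^2=2\varphi(z)\sigma(z)+\Delta_c(B^2-\varphi^2)(z)
\]
and $\Delta_c|G|\leq\sgn(G)\,\Delta_cG\leq\delta_x+\delta_y$. Together with the symmetry of $\Delta_c$ they give
\begin{align*}
\sum_ec\,w\,(\nabla\varphi)^2&=B\,\EE_c(\varphi)+2\ip{|G|\varphi}\sigma+\ip{B^2-\varphi^2}{\Delta_c|G|}\\
&\leq B^2+2B\ip{|G|}{\mu_*}+2B^2\ \leq\ 5B^2.\qedhere
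\end{align*}
\end{proof}

\begin{prop}\label{prop:stab}
Let $c,c'$ be $M$-admissible, and let $\sigma,\sigma'$ have total mass zero. Assume that
\[
|\sigma|,\,|\sigma'|\leq b\,\mu_*,\qquad|\sigma'-\sigma|\leq\kappa b\,\mu_*,\qquad|c'-c|\leq\kappa\min(c,c').
\]
Then
\[
\big\|\varphi[c',\sigma']-\varphi[c,\sigma]\big\|_\infty\ \leq\ 17\,\kappa Mb\,\tau\ell^{3/2}.
\]
\end{prop}
\begin{proof}
Again we take $b=1$ and $B=4M\tau\ell$. For $s\in[0,1]$ let $c^s=(1-s)c+sc'$, $\sigma^s=(1-s)\sigma+s\sigma'$ and $\varphi^s=\varphi[c^s,\sigma^s]$. The conductances $c^s$ are $M$-admissible, and $|c'-c|\leq\kappa c^s$. Modulo constants, $\varphi^s$ depends smoothly on $s$.

Fix $x\neq y$ and $s$, and let $G$ be as in Lemma \ref{lem:grad} for $c^s$. Differentiating $\Delta_{c^s}\varphi^s=\sigma^s$ and testing against $G$, we obtain
\[
\frac d{ds}\big(\varphi^s(x)-\varphi^s(y)\big)=\ip G{\sigma'-\sigma}-\sum_e(c'-c)\,\nabla G\,\nabla\varphi^s.
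\]
By Lemma \ref{lem:grad}, the right-hand side is at most $\kappa B(1+\sqrt{10\ell})\leq17\kappa M\tau\ell^{3/2}$ in absolute value. Integration in $s$ gives the same bound for $\osc(\varphi^1-\varphi^0)$. Since $\varphi^0$ and $\varphi^1$ both have minimum zero, their difference is nonnegative at some point and nonpositive at some point. Its supremum norm is therefore at most its oscillation.
\end{proof}

\section{Bounds for the normalizing constants}\label{sec:weights}
We now add to $V$ a corrector that solves a Poisson equation. This is a classical technique in stochastic approximation \cite{BMP}. Usually one solves a Poisson equation for each coordinate of the update, and here those solutions can be exponentially large. We solve only the one that appears in the increment of $V$, and its solution turns out to be small compared with $V$ itself.

Set $\varphi_v=\varphi[c_v,\mu_*-\mu^v]$. By (\ref{eq:lap}) and Proposition \ref{prop:prelim}~(iv),
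\begin{equation}\label{eq:pois}
P^v\varphi_v\ \leq\ \varphi_v-e^v+1.
\end{equation}
Let $\F_n$ be the $\sigma$-algebra generated by $X_0,\ldots,X_n$, and note that $v_{n+1}$ is $\F_n$-measurable. Define
\[
V_n=V(v_n),\qquad Y_n=V_n+\frac{\eta_n}d\,\varphi_{v_n}(X_n).
\]

\begin{prop}\label{prop:drift}
If $\eta_n\leq1/(2D)$, then $1\leq V_n\leq Y_n\leq2V_n$ and
\begin{equation}\label{eq:drift}
\E[Y_{n+1}-1\,|\,\F_n]\ \leq\ \Big(1-\frac{\eta_n}{2d}\Big)(Y_n-1)+\frac{D\,\eta_n^2}d.
\end{equation}
\end{prop}
\begin{proof}
Write $\eta=\eta_n\leq1/100$, $v=v_n$, $v'=v_{n+1}$, $x=X_n$, and $D_0=D/25=\tau d^2\ell^{3/2}$. By Proposition \ref{prop:prelim}, Lemma \ref{lem:sup} applies to $\varphi_v$ with $M=dV_n$ and $b=d$. Thus $0\leq\varphi_v\leq4\tau d^2\ell\,V_n$, and
\begin{equation}\label{eq:YV}
V_n\ \leq\ Y_n\ \leq\ (1+2\eta D_0)V_n.
\end{equation}
By Proposition \ref{prop:prelim} and (\ref{eq:step}), we can apply Proposition \ref{prop:stab} to $\varphi_v$ and $\varphi_{v'}$ with $M=e^\eta dV_n$, $b=d$ and $\kappa=e^\eta-1$. This gives
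\[
\|\varphi_{v'}-\varphi_v\|_\infty\ \leq\ 20\,\eta D_0V_n.
\]
Since $v'(\xi(x))\geq v(\xi(x))$, inequality (\ref{eq:pois}) for $v'$ now implies
\begin{equation}\label{eq:a}
\E[\varphi_{v'}(X_{n+1})\,|\,\F_n]\ \leq\ \varphi_v(x)+20\,\eta D_0V_n-e^{v(\xi(x))}+1.
\end{equation}
On the other hand, $e^t\leq1+t+t^2$ for $|t|\leq1$, so
\begin{equation}\label{eq:b}
V_{n+1}\ \leq\ V_n+\frac\eta d\big(e^{v(\xi(x))}-V_n\big)+\eta^2V_n.
\end{equation}
We multiply (\ref{eq:a}) by $\eta/d$ and add (\ref{eq:b}); the terms $e^{v(\xi(x))}$ cancel. Using $\eta_{n+1}\leq\eta$, $\varphi_{v'}\geq0$ and $d\leq D_0$, we arrive at
\[
\E[Y_{n+1}\,|\,\F_n]\ \leq\ Y_n+\frac\eta d\big(1-(1-21\eta D_0)V_n\big).
\]
By (\ref{eq:YV}), and since $\eta D\leq1/2$ and $Y_n\geq1$,
\[
(1-21\eta D_0)V_n\ \geq\ (1-\eta D)Y_n\ \geq\ \tfrac12(Y_n-1)+1-\eta D,
\]
and (\ref{eq:drift}) follows.
\end{proof}

This leads to our main result. We write $\Gamma_n=\sum_{j<n}\eta_j$.

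\begin{thm}\label{thm:main}
Assume (\ref{eq:P}). For every starting point $X_0$ the following holds.
\begin{itemize}
\item[(i)] If $\eta_m\leq1/(2D)$, then for all $n\geq m$,
\[
\E[V_n]-1\ \leq\ 2\exp\Big(\Lambda+\Gamma_m-\frac{\Gamma_n-\Gamma_m}{2d}\Big)+2D\,\eta_m.
\]
\item[(ii)] Let
\begin{equation}\label{eq:sched}
n_0=\lceil4dD(\Lambda+1)\rceil,\qquad\eta_n=\frac{4d}{8dD+(n-n_0)^+}.
\end{equation}
Then for all $n>n_0$ and $\varepsilon\in(0,1]$ we have $\E[V_n]-1\leq16dD/(n-n_0)$ and
\[
\P\Big[\max_{j,k}\Big|\theta_n(j)-\theta_n(k)-\log\frac{Z_j}{Z_k}\Big|>\varepsilon\Big]\ \leq\ \frac{192\,d^2D}{\varepsilon^2\,(n-n_0)}.
\]
\end{itemize}
\end{thm}
\begin{proof}
Let $y_n=\E[Y_n]-1\geq\E[V_n]-1$. For $j\geq m$, (\ref{eq:drift}) and $\eta_j\leq\eta_m$ give
\[
y_{j+1}-2D\eta_m\ \leq\ \Big(1-\frac{\eta_j}{2d}\Big)(y_j-2D\eta_m).
\]
Moreover, $\max v_m\leq\Lambda+\Gamma_m$ by (\ref{eq:step}), so $y_m\leq2e^{\Lambda+\Gamma_m}$. Iterating, we see that $y_n$ satisfies the bound in (i).

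For the step sizes (\ref{eq:sched}) we have $\eta_n=1/(2D)$ for $n\leq n_0$. The bound just proved, with $m=0$, shows that $y_{n_0}\leq2/e+1\leq2$. Put $s_n=8dD+n-n_0$. We claim that $y_n\leq16dD/s_n$ for all $n\geq n_0$. This holds for $n=n_0$, and if it holds for $n$, then by (\ref{eq:drift})
\[
y_{n+1}\ \leq\ \Big(1-\frac2{s_n}\Big)\frac{16dD}{s_n}+\frac{16dD}{s_n^2}\ =\ 16dD\,\frac{s_n-1}{s_n^2}\ \leq\ \frac{16dD}{s_n+1}.
\]
Finally, the event in (ii) is $\{\osc v_n>\varepsilon\}$. On this event $\|v_n\|_\infty>\varepsilon/2$, hence $V_n-1\geq\varepsilon^2/(12d)$ by Proposition \ref{prop:prelim}~(iii). Markov's inequality concludes the proof.
\end{proof}

\begin{rmk}
(i) The choice (\ref{eq:sched}) is of the same type as those proposed in \cite{LLC,BP}, and it requires a known value of $\tau$. For $\eta_n=(n+1)^{-\alpha}$, $0<\alpha<1$, nothing has to be known. Given $\delta\in(0,1]$, part (i) with $m=\lceil(4D/\delta)^{1/\alpha}\rceil$ shows that $\E[V_n]-1\leq\delta$ as soon as
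\[
n\ \geq\ C_\alpha\,d^{1/(1-\alpha)}\big((D/\delta)^{1/\alpha}+\Lambda^{1/(1-\alpha)}\big),
\]
where $C_\alpha$ depends only on $\alpha$. The power of $\Lambda$ is optimal, since $\osc v_n\geq\osc v_0-\Gamma_n$.

(ii) The linear dependence on $\tau$ in (\ref{eq:time}) is optimal too. Let $S=\{1,2\}$, with one point in each stratum and $Q(1,2)=Q(2,1)=1/(2\tau)$. Then (\ref{eq:P}) holds. With probability at least $1-n/(2\tau)$ no move is proposed up to time $n$, and in that case $\theta_n$ does not depend on $\gamma$.

(iii) For a constant step size $\eta$, the fraction of the first $n$ steps spent in $S_k$ equals $1/d+(v_n(k)-v_0(k))/(n\eta)$. For small $\eta$, part (i) therefore also bounds the time needed to reach a flat histogram.
\end{rmk}

\begin{exc}
For matchings, (\ref{eq:P}) holds with $\tau=8r^6$ (see the Appendix). Each stratum has between $1$ and $r!$ elements, so for $\theta_0=0$ we can take $\Lambda=\log r!$ and $\ell=1+\log(d\cdot r!)$. The number $d$ and a starting matching can be computed in polynomial time.

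Let $\operatorname{per}(\mathcal G)$ be the number of perfect matchings of $\mathcal G$, and let $\{a,b\}$ be an edge of one of them. The stratum with holes $a,b$ has $\operatorname{per}(\mathcal G-a-b)$ elements. By Theorem \ref{thm:main}~(ii), a number of steps polynomial in $r$ and $1/\varepsilon$ yields $\operatorname{per}(\mathcal G)/\operatorname{per}(\mathcal G-a-b)$ up to a factor $e^{\pm\varepsilon/r}$, with probability at least $1-1/(4r)$. Repeating this for $\mathcal G-a-b$, and so on, and multiplying the $r$ ratios, we obtain $\operatorname{per}(\mathcal G)$ up to a factor $e^{\pm\varepsilon}$ with probability at least $3/4$.

Thus (\ref{eq:WL}) gives a fully polynomial randomized approximation scheme for the permanent of a $0$--$1$ matrix. The existence of such a scheme is the theorem of \cite{JSV}, and our bound on the running time is worse than theirs. What is new is that no annealing is needed.
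\end{exc}

\section{Bounds for expectation values}\label{sec:erg}
The trajectory of the algorithm can also be used to integrate with respect to $\mu_*$, and hence with respect to the normalized restriction of $\gamma$ to any stratum. The number of steps required is again linear in $\tau$.

\begin{thm}\label{thm:erg}
Assume (\ref{eq:P}) and $\eta_m\leq1/(2D)$. Let $N\geq1$, and suppose that $\E[V_n]-1\leq\delta$ for $m<n\leq m+N$. Then for all $g:S\to[0,1]$,
\begin{equation}\label{eq:erg}
\E\,\Big|\frac1N\sum_{n=m}^{m+N-1}g(X_n)-\ip g{\mu_*}\Big|\ \leq\ \sqrt{D/N}+D\eta_m+7\sqrt{d\delta}.
\end{equation}
In particular, for the step sizes (\ref{eq:sched}) and $m=n_0+N$, the left-hand side is at most $31\,d\sqrt{D/N}$.
\end{thm}
\begin{proof}
We may assume $N\geq D$, because the left-hand side is at most $1$. Define
\[
h_v=e^{-\osc v}\big(g-\ip g{\mu^v}\big),\qquad\sigma_v=h_v\nu_v,\qquad\psi_v=\varphi[c_v,\sigma_v],
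\]
so that $(I-P^v)\psi_v=h_v$. Proposition \ref{prop:prelim}~(ii) implies
\begin{equation}\label{eq:tv}
|\ip g{\mu^v}-\ip g{\mu^{v'}}|\ \leq\ 1-e^{-\osc(v'-v)}.
\end{equation}
Taking $v'=0$ and using Proposition \ref{prop:prelim}~(iii), we get
\begin{equation}\label{eq:hg}
\big\|h_v-(g-\ip g{\mu_*})\big\|_\infty\ \leq\ 2(1-e^{-\osc v})\ \leq\ 4\min(1,\|v\|_\infty)\ \leq\ 7\sqrt{d\,(V(v)-1)}.
\end{equation}

Since $|\sigma_v|\leq e^{-\max v}\mu_*$, Lemma \ref{lem:sup} gives $0\leq\psi_v\leq B:=4\tau\ell\leq D/25$. Now let $n\geq m$, $v=v_n$, $v'=v_{n+1}$ and $\eta=\eta_n$. In passing from $v$ to $v'$, the function $v+\osc v$ changes by at most $2\eta$. Hence, by (\ref{eq:tv}),
\[
|\sigma_{v'}-\sigma_v|\ \leq\ (e^{2\eta}-1+\eta)\,e^{-\max v}\mu_*.
\]
So Proposition \ref{prop:stab} applies with $M=e^{\eta+\max v}$, $b=e^{\eta-\max v}$ and $\kappa=4\eta$, and
\begin{equation}\label{eq:psi}
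\|\psi_{v_{n+1}}-\psi_{v_n}\|_\infty\ \leq\ 70\,\eta_n\tau\ell^{3/2}\ \leq\ D\eta_n.
\end{equation}

Put $a_n=\psi_{v_n}(X_n)$ and $z_n=\E[a_{n+1}\,|\,\F_n]=\psi_{v_{n+1}}(X_n)-h_{v_{n+1}}(X_n)$. Then
\begin{equation}\label{eq:dec}
h_{v_{n+1}}(X_n)=(\psi_{v_{n+1}}-\psi_{v_n})(X_n)+(a_n-a_{n+1})+(a_{n+1}-z_n).
\end{equation}
The last term is a martingale difference. We have $a_n,z_n\in[0,B]$, and $|z_n-a_n|\leq3/2$ by (\ref{eq:psi}). Consequently
\[
\E[(a_{n+1}-z_n)^2]=\E[a_{n+1}^2]-\E[z_n^2]\ \leq\ \E[a_{n+1}^2]-\E[a_n^2]+3B,
\]
and these variances add up to at most $B^2+3BN$. Summing (\ref{eq:dec}), we find
\[
\E\,\Big|\frac1N\sum_{n=m}^{m+N-1}h_{v_{n+1}}(X_n)\Big|\ \leq\ D\eta_m+\frac{2B}N+\sqrt{\frac{3B}N}\ \leq\ D\eta_m+\sqrt{D/N}.
\]
Together with (\ref{eq:hg}) and Jensen's inequality, this proves (\ref{eq:erg}).

For the last assertion we may assume $d\sqrt{D/N}\leq1$. Then $D\eta_m\leq4dD/N\leq4\sqrt{D/N}$, and we can take $\delta=16dD/N$ by Theorem \ref{thm:main}~(ii). The right-hand side of (\ref{eq:erg}) is thus at most $(5+28d)\sqrt{D/N}$.
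\end{proof}

\begin{exc}
By Theorem \ref{thm:erg}, the law of $X_n$ at a uniformly chosen time $n\in[n_0+N,n_0+2N)$ is within $31d\sqrt{D/N}$ of $\mu_*$ in total variation. The measure $\mu_*$ is uniform on the perfect matchings and gives them mass $1/d$. Hence (\ref{eq:WL}) also produces almost uniform perfect matchings in polynomial time.
\end{exc}

\section{Tempering and Feynman--Kac propagators}\label{sec:smc}
We return to a discrete-time version of the setting of \cite{EM10}. Let $\pi_k=\gamma_k/Z_k$, $1\leq k\leq d$, be strictly positive probability measures on a finite set $\Omega$, and let $K_k$ be a Markov kernel that is reversible with respect to $\pi_k$. As in sequential MCMC, we assume that the first measure can be sampled exactly, and we take $K_1(x,\cdot)=\pi_1$. We write $\|\cdot\|_k$ for the norm of $L^2(\pi_k)$.

Simulated tempering is the case $S=\Omega\times\{1,\ldots,d\}$, $\xi(x,k)=k$, $\gamma(x,k)=\gamma_k(x)$ of our framework. From $(x,k)$, the kernel $Q$ moves $x$ according to $K_k$ with probability $1/2$, and proposes each of $(x,k\pm1)$ with probability $1/4$. It stays in place if the proposed level does not exist. Writing $f_k=f(\cdot,k)$, we have
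\begin{equation}\label{eq:ST}
d\,\EE_*(f)=\frac12\sum_{k=1}^dE_k+\frac14\sum_{k=1}^{d-1}J_k,
\end{equation}
where
\[
E_k=\ip{f_k\,(I-K_k)f_k}{\pi_k},\qquad J_k=\ip{(f_{k+1}-f_k)^2}{\min(\pi_k,\pi_{k+1})}.
\]

The sequential MCMC method starts with $N$ independent particles drawn from $\pi_1$. To pass from level $j$ to level $j+1$, it resamples them multinomially with weights $\gamma_{j+1}/\gamma_j$, and then applies $\lambda\geq1$ steps of $K_{j+1}$ to each. Its propagators are
\[
q_{j,j+1}g=\frac{\pi_{j+1}}{\pi_j}\,K_{j+1}^\lambda g,\qquad q_{j,k}=q_{j,j+1}\cdots q_{k-1,k},\qquad q_{k,k}=I,
\]
and they satisfy $\ip{q_{j,k}g}{\pi_j}=\ip g{\pi_k}$. The usual unbiased estimator of $(Z_k/Z_1)\ip g{\pi_k}$, divided by $Z_k/Z_1$, has asymptotic variance $N^{-1}\sum_{j\leq k}\var_{\pi_j}(q_{j,k}g)$, see \cite[Ch.~9]{DM}. Let
\[
s^2:=\max_{1\leq k\leq d}\ \sup_{\|g\|_k\leq1}\ \sum_{j=1}^k\var_{\pi_j}(q_{j,k}g).
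\]
If the propagators have $L^2\to L^2$ norms at most $C$, which is the kind of estimate proved in \cite{EM10}, then $s^2\leq dC^2$. Each particle costs about $\lambda d$ steps, so $\lambda ds^2$ is the worst-case variance normalized by the work. Up to an additive term for the motion between the levels, this quantity dominates the relaxation time of tempering.

\begin{thm}\label{thm:smc}
For every integer $\lambda\geq1$, the ideal tempering chain satisfies (\ref{eq:P}) with
\[
\tau=12\,\lambda d\,(s^2+d).
\]
\end{thm}
\begin{proof}
Let $f:S\to\R$. Subtracting a constant, we may assume $\ip{f_1}{\pi_1}=0$, so that $\|f_1\|_1^2=E_1$. Fix $k$, and for $j\leq k$ put $g_j=q_{j,k}f_k$ and $a_j=\ip{g_jf_j}{\pi_j}$. Then
\begin{equation}\label{eq:g}
a_k=\|f_k\|_k^2,\qquad|a_1|\leq\|g_1\|_1E_1^{1/2},\qquad\sum_{j\leq k}\|g_j\|_j^2\leq(s^2+d)\,\|f_k\|_k^2.
\end{equation}
For $j<k$ consider the signed measure $\rho_j=g_j\pi_j=(K_{j+1}^\lambda g_{j+1})\,\pi_{j+1}$. By reversibility,
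\[
a_{j+1}-a_j=\ip{g_{j+1}\,(I-K_{j+1}^\lambda)f_{j+1}}{\pi_{j+1}}+\ip{f_{j+1}-f_j}{\rho_j}.
\]
Since $(1-t^\lambda)^2\leq2\lambda(1-t)$ on $[-1,1]$, the spectral theorem bounds the first term by $\|g_{j+1}\|_{j+1}(2\lambda E_{j+1})^{1/2}$. The square of the second term is at most
\[
J_j\sum_x\frac{\rho_j(x)^2}{\min(\pi_j(x),\pi_{j+1}(x))}\ \leq\ J_j\big(\|g_j\|_j^2+\|g_{j+1}\|_{j+1}^2\big).
\]
We sum over $j$ and apply the Cauchy--Schwarz inequality with the weights of (\ref{eq:ST}). This gives
\[
a_k^2\ \leq\ (4\lambda+8)\,\Big(\sum_{j\leq k}\|g_j\|_j^2\Big)\,d\,\EE_*(f).
\]
By (\ref{eq:g}), $\|f_k\|_k^2\leq12\lambda d(s^2+d)\,\EE_*(f)$. It remains to note that $\var_{\mu_*}(f)\leq d^{-1}\sum_k\|f_k\|_k^2$.
\end{proof}

\begin{coroll}\label{cor:smc}
Let $\varepsilon\in(0,1]$, and run (\ref{eq:WL}) for simulated tempering with the step sizes (\ref{eq:sched}) and the value of $\tau$ from Theorem \ref{thm:smc}. Then
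\[
O\big(\lambda(s^2+d)\,d^4\ell^{3/2}\,(\Lambda+d^3\varepsilon^{-2})\big)
\]
steps suffice to estimate all ratios $Z_j/Z_k$ up to a factor $e^{\pm\varepsilon}$ with probability $3/4$, and to estimate $\ip f{\pi_k}$ with mean absolute error at most $\varepsilon$, for any $k$ and any $f:\Omega\to[0,1]$.
\end{coroll}
\begin{proof}
Take $N=\lceil31^2d^4D/\varepsilon^2\rceil$ and run $n_0+2N$ steps. The first claim follows from Theorem \ref{thm:main}~(ii). For the second, apply Theorem \ref{thm:erg} to $g(x,j)=f(x)1_{\{j=k\}}$, for which $\ip f{\pi_k}=d\ip g{\mu_*}$.
\end{proof}

\begin{rmk}
Theorem \ref{thm:smc} has no converse. Let $d\geq3$, $\Omega=\{0,1,2\}$, $\gamma_k(0)=1$ and $\gamma_k(1)=\gamma_k(2)=2^{k-d}$. Let $K_k=I$ for $1<k<d-1$. Let $K_{d-1}$ be the heat-bath move on $\{1,2\}$ and $K_d$ the heat-bath move on $\{0,1\}$, each fixing the third point.

Then $\pi_d(2)=1/3$, but a particle can end at $2$ only if its ancestor at level $1$ lies in $\{1,2\}$. Whatever $\lambda$ is, the sequential method therefore misses this state with probability at least $1-N2^{2-d}$.

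For tempering, the three lines $\{x\}\times\{1,\ldots,d\}$ and the two heat-bath edges form a spanning tree of $S$. Rooted at $(0,d)$, it has depth $O(d)$, and the $\mu_*$-mass that an edge separates from the root is $O(d)$ times its conductance. The Cauchy--Schwarz inequality along the paths to the root gives $\tau=O(d^2)$. For $\theta_0=0$ we can take $\ell,\Lambda=O(d)$, so (\ref{eq:WL}) succeeds in time polynomial in $d$ with the same kernels.
\end{rmk}

\section*{Appendix}
We bound $\tau$ for the matchings of the example. The argument is the canonical path method of \cite{JSV}. We include it because our chain lives on $\mathcal G$ rather than on a weighted complete bipartite graph.

\begin{lemma}
In the example, (\ref{eq:P}) holds with $\tau=8r^6$.
\end{lemma}
\begin{proof}
Index the strata by their sets of holes $h$, so that $S_\emptyset$ consists of the perfect matchings and $\mu_*=1/(dZ_h)$ on $S_h$. If $M\neq M'$ differ by one move, then $c_0(M,M')\geq r^{-2}\min(\mu_*(M),\mu_*(M'))$.

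For $I\in S$ and $F\in S_\emptyset$, the multigraph $I+F$ is a disjoint union of doubled edges, cycles of even length at least $4$ and, if $I$ has holes, a path joining them. We define a route from $I$ to $F$ as follows. First we switch the path, by sliding one hole along it and adding the last edge. Then we switch the cycles in a fixed order: we delete an edge of $I$, slide one hole around the cycle, and add the last edge. The route has at most $2r$ moves, it visits no matching twice, and every matching on it is contained in $I+F$.

Fix $h$, $h'$ and $M\in S_{h'}$. We count the pairs $(I,F)\in S_h\times S_\emptyset$ whose route visits $M$. The degree sequence of $R=I+F-M$ depends only on $h$ and $h'$. Let $\mathcal R$ be the set of all multigraphs on the edges of $\mathcal G$ with this degree sequence. Given $R$, the pair $(I,F)$ is determined by the component that is being switched when $M$ is visited and, if this is a cycle, by which of its two perfect matchings belongs to $I$. So there are at most $2r|\mathcal R|$ such pairs.

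Next we show that
\begin{equation}\label{eq:switch}
Z_{h'}\,|\mathcal R|\ \leq\ Z_h\,Z_\emptyset.
\end{equation}
For any $M'\in S_{h'}$ and $R\in\mathcal R$, the multigraph $H=M'+R$ has degree $1$ on $h$ and degree $2$ elsewhere. As $\mathcal G$ is bipartite, $H$ consists of doubled edges, some number $t$ of even cycles of length at least $4$ and, if $h\neq\emptyset$, a path of odd length. Hence $H=I+F$ for exactly $2^t$ pairs in $S_h\times S_\emptyset$. On the other hand, $H$ contains at most $2^t$ matchings with holes $h'$, since a path has at most one perfect matching and a cycle at most two. Summing over $H$ proves (\ref{eq:switch}).

Give the route from $I$ to $F$ the weight $\mu_*(I)/Z_\emptyset$. By (\ref{eq:switch}), the routes visiting $M$ have total weight at most
\[
\sum_h\frac{2r}{d\,Z_{h'}}\ =\ 2rd\,\mu_*(M).
\]
Those using a move between $M$ and $M'$ thus have total weight at most $2r^3d\,c_0(M,M')$. By the Cauchy--Schwarz inequality along the routes,
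\[
\var_{\mu_*}(f)\ \leq\ \sum_{I\in S}\sum_{F\in S_\emptyset}\frac{\mu_*(I)}{Z_\emptyset}\big(f(I)-f(F)\big)^2\ \leq\ 4r^4d\,\EE_*(f).
\]
Since $d\leq2r^2$, the lemma follows.
\end{proof}

\end{document}
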